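\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\tX}{\widetilde X}
\newcommand{\spc}{spin$^c$}

\begin{document}

\title{A sharp genus bound for mapping tori\\
and connected sums of ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a connected sum of $4$-dimensional mapping tori and $S^2$-bundles
over surfaces of positive genus. We show that every embedded surface
$\Si\subset X$ satisfies $\chi_-(\Si)\ge(1-1/d)\,|\Si\cdot\Si|$, where $d$ is
the divisibility of $[\Si]$ on $\pi_2(X)$, and that the coefficient is optimal
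whenever $d>0$. This solves the minimal genus problem in $S^1\times M$ for
every closed, oriented $3$-manifold $M$ of positive scalar curvature.
\end{abstract}

\section{Introduction}

Kronheimer \cite{Kr} proved that if $M$ is a closed, irreducible $3$-manifold
then an embedded surface $\Si\subset S^1\times M$ satisfies
\begin{equation}\label{kron}
\chi_-(\Si)\ge|\Si\cdot\Si|+\|\Si\|,
\end{equation}
where $\|\Si\|$ is the Thurston norm of the image of $[\Si]$ in $H_2(M)$; see
also \cite{FV,Na}. This fails for $M=S^1\times S^2$. In this paper we determine
what becomes of the self-intersection term when $\Si$ meets essential spheres.

For a class $\al\in H_2(X;\Z)$ in a closed $4$-manifold, let $d(\al)\ge0$ be
the greatest common divisor of the numbers $\al\cdot s$, where $s$ runs through
the spherical classes, that is, the image of $\pi_2(X)$ in $H_2(X;\Z)$.

\begin{thm}\label{main}
Let $X$ be a connected sum of finitely many closed $4$-manifolds, each of which
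either fibres over the circle or is an $S^2$-bundle over a surface of positive
genus. Let $\al\in H_2(X;\Z)$ and $d=d(\al)$.
\begin{description}
\item[(i)] Every surface $\Si$ in $X$ representing $\al$ satisfies
\[\chi_-(\Si)\ge\left(1-\frac1d\right)|\al^2|.\]
\item[(ii)] If $d>0$ then there is a constant $A=A(X,\al)$ such that, for every
spherical class $s$, the class $\al+s$ is represented by a connected surface
with
\[\chi_-\le\left(1-\frac1d\right)|(\al+s)^2|+A.\]
\end{description}
\end{thm}

When $d=0$ we read $1/d$ as $0$. All manifolds are smooth and oriented. A
surface in $X$ is closed and embedded but may be disconnected, and $\chi_-$ is
the sum of $2g-2$ over its components of genus $g\ge1$. We write $g(\al)$ for
the least genus of a connected surface representing $\al$. Spherical classes in
the manifolds of the theorem have zero mutual intersection numbers, so
$d(\al+s)=d(\al)$. Thus (i) and (ii) determine $g(\al+s)$ up to an error which
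is bounded independently of $s$.

For the following manifolds there is no error at all.

\begin{cor}\label{exact}
Let $M=M_0\,\#\,k(S^1\times S^2)$, where $M_0$ is a rational homology sphere.
Write a class in $H_2(S^1\times M;\Z)$ as $\al=[S^1]\times a+b$ with
$a\in H_1(M;\Z)$ and $b\in H_2(M;\Z)$, and let $d$ be the divisibility of $a$
modulo torsion. Then $g(\al)=0$ if $a=0$, and otherwise
\[g(\al)=1+\left(1-\frac1d\right)|a\cdot b|.\]
\end{cor}

Every closed, connected $3$-manifold of positive scalar curvature has this
form. For $M=S^1\times S^2$ the formula is due to Li and Li \cite{LL}. In that
case $b^+=1$, and one can use wall-crossing, as in the proof of the Thom
conjecture \cite{KM}; see \cite{DHL} for general results when $b^+=1$.

For $k\ge2$ the manifold $S^1\times k(S^1\times S^2)$ has $b^+=b^-=k$, and the
Seiberg--Witten invariants of all its finite covers vanish for both
orientations. Strle's inequality \cite{St} does not need such invariants, but
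it concerns $b^+$ disjoint surfaces and bounds the genus of only one of them.
The general bounds for a single surface in a divisible class come from branched
covers. They have the form $\chi_-\ge\kappa|\al^2|-\text{const}$, with
$\kappa\le1/2$ from the $G$-signature theorem \cite{Ro,HS} and $\kappa\le5/8$
from Furuta's inequality \cite{Fu,Br}. We know of no earlier computation of the
genus function of a closed $4$-manifold of positive scalar curvature with
$b^+,b^-\ge2$.

As another example, take $X=r(S^2\times T^2)$ and
$\al=\sum_i(d_iT_i+m_iS_i)$, where $T_i,S_i$ are the factors of the $i$'th
summand and $d_i,m_i>0$. Here $d(\al)=\gcd(d_1,\dots,d_r)$. The disjoint union
of the obvious symplectic surfaces in the summands has
$\chi_-=\sum_i2m_i(d_i-1)$. If all $d_i$ are equal then this is minimal, by
(i). If the $d_i$ have no common factor then $g(\al)$ is bounded independently
of the $m_i$, by (ii).

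Section~\ref{general} contains a more general inequality, valid whenever $X$
has a negative semidefinite infinite cyclic cover. We do not know whether the
Thurston norm term of \eqref{kron} can be added to (i) when $X=S^1\times M$ and
$d\ge2$. Our method also says nothing about simply connected sums such as
$\mathbb{CP}^2\#\mathbb{CP}^2$, for which see \cite{La,MMRS}.

\tableofcontents

\section{The general inequality}\label{general}

Let $X$ be a closed, connected $4$-manifold, with signature $\si(X)$. We
identify $H_2(X)$ with $H^2(X)$. Let $\phi\in H^1(X;\Z)$ be primitive, let
$Y\subset X$ be a connected hypersurface dual to $\phi$, and let $\tX\to X$ be
the associated infinite cyclic cover. We call $\phi$ {\em semidefinite} if
$z\cdot z\le0$ for all $z\in H_2(\tX)$, and {\em null} if the intersection form
of $\tX$ is zero. Neither condition bounds $b^+(X)$.

\begin{thm}\label{gen}
Suppose $\phi$ is semidefinite. Let $\Si\subset X$ be a surface whose class
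$\al$ satisfies $\al^2>0$, and such that $\phi$ is non-zero on each component
of $\Si$. Let $c$ be the first Chern class of a \spc\ structure on $X$, and
assume that $c^2\ge\si(X)$ and that
\[c|_Y=t\,\al|_Y\quad\text{in $H^2(Y;\Q)$}\]
for some rational number $t\neq0$. Then
\[-\chi(\Si)\ge\al^2-|c\cdot\al|.\]
\end{thm}

The condition on the components holds automatically if $\Si$ is connected,
because a surface of positive self-intersection cannot lift to $\tX$.

We prove Theorem~\ref{gen} in Sections~\ref{bplus}--\ref{end}. Here we draw its
consequences, starting with a supply of classes $c$.

\begin{lemma}\label{czero}
There is a \spc\ structure on $X$ whose Chern class $c_0$ is torsion on $Y$.
\end{lemma}

\begin{proof}
Let $I$ be the smallest direct summand of $H_2(X;\Z)/\text{torsion}$ containing
the image of $H_2(Y;\Z)$. The intersection form vanishes on $I$, so the Chern
class $c$ of any \spc\ structure takes even values on $I$. Choose
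$\lambda\in H^2(X;\Z)$ with $2\lambda=c$ on $I$, and set $c_0=c-2\lambda$.
\end{proof}

The first consequence is that the Thom conjecture holds to leading order.

\begin{cor}\label{asymp}
If $X$ has a semidefinite class $\phi$, then for every $\al\in H_2(X;\Z)$ with
$\al^2>0$ one has
\[g(n\al)=\tfrac12n^2\al^2+O(n)\qquad\text{as $n\to\infty$.}\]
\end{cor}

\begin{proof}
Fix $j>0$ so large that $c=c_0+2j\al$ satisfies $c^2\ge\si(X)$.
Theorem~\ref{gen} gives $2g(n\al)-2\ge n^2\al^2-n|c\cdot\al|$. For the upper
bound take $n$ sections of the normal bundle of a fixed connected
representative of $\al$, any two of which meet in $\al^2$ points, and resolve
the double points.
\end{proof}

When $\phi$ is null we can choose $c$ optimally.

\begin{prop}\label{null}
Suppose $\phi$ is null. Let $\Si\subset X$ be any surface, with class $\al$,
and suppose $\al|_Y=m\beta|_Y$ in $H^2(Y;\Q)$ for some $\beta\in H^2(X;\Z)$ and
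some integer $m\ge1$. Then
\[\chi_-(\Si)\ge\left(1-\frac1m\right)|\al^2|.\]
\end{prop}

\begin{proof}
Any two classes in the image of $H_2(\tX;\Q)\to H_2(X;\Q)$ have intersection
number zero. This image contains the image of $H_2(Y;\Q)$. It also contains
every rational class $x$ with $x|_Y=0$, since such a class is carried by
$X\setminus Y$, which lifts to $\tX$. Hence
\begin{equation}\label{iso}
x|_Y=0\quad\Longrightarrow\quad x^2=0.
\end{equation}
Also, $\si(X)=\si(X\setminus Y)=0$ by Novikov additivity.

A component of $\Si$ on which $\phi$ vanishes lifts to $\tX$. Discarding it
therefore changes neither $\al^2$ nor the rational class $\al|_Y$, and does not
increase $\chi_-$. So we may assume there are no such components. Then no
component is a sphere, and $\chi_-(\Si)=-\chi(\Si)$. There is nothing to prove
if $\al^2=0$, and we are free to reverse the orientation of $X$, so assume
$\al^2>0$.

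By \eqref{iso} there is a surface $F\subset Y$ with $e=\beta\cdot F>0$. Let
$p:X'\to X$ be the $e$-fold cyclic cover defined by $\phi$, and regard
$F\subset Y$ as lying in $X'$ by choosing one lift of $Y$. The class dual to
$Y$ in $X'$ is again null, since it defines the same cover $\tX$.

The class $c_0+2\beta$ is characteristic and $\si(X)=0$, so
$(c_0+2\beta)^2=8k$ for some integer $k$. Set
\[c=p^*(c_0+2\beta)-2k[F],\qquad\al'=p^*\al.\]
Then $c$ is the Chern class of a \spc\ structure on $X'$, and
\[c^2=8ke-8ke=0=\si(X'),\qquad c|_Y=\tfrac2m\,\al'|_Y.\]
Applying \eqref{iso} in $X'$ to $x=\al'-\frac m2c$ gives
$c\cdot\al'=(\al')^2/m$. Theorem~\ref{gen}, applied to $p^{-1}(\Si)$, now yields
$-e\chi(\Si)\ge(1-1/m)\,e\,\al^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $X_1,\dots,X_r$ be the summands. If $X_i$ fibres over the circle, let $Y_i$
be a fibre, which we may take to be connected. Otherwise let
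$Y_i=S^1\times S^2$ be the preimage of a non-separating curve in the base. Let
$\phi\in H^1(X;\Z)$ be the sum of the classes dual to the $Y_i$.

Every finite cover of $\tX$ splits along $3$-spheres into punctured copies of
manifolds of two kinds: products of a closed $3$-manifold with $\R$, and
$S^2$-bundles over open surfaces. Its intersection form is therefore zero. It
follows that on every connected finite cover of $X$ the pull-back of $\phi$ is
a multiple of a null class.

Let $m=d$ if $d>0$, and let $m$ be any positive integer if $d=0$. By
Lemma~\ref{cover} in the appendix, $\al$ becomes divisible by $m$ in some
connected finite cover of $X$. Apply Proposition~\ref{null} to the preimage of
$\Si$ in that cover. Both $\chi_-$ and the self-intersection are multiplied by
the degree, so $\chi_-(\Si)\ge(1-1/m)|\al^2|$. If $d=0$ let $m\to\infty$.
\end{proof}

A semidefinite class remains semidefinite after connected sum with a negative
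definite manifold. Thus Theorem~\ref{gen} and Corollary~\ref{asymp} also apply
to all blow-ups of the manifolds in Theorem~\ref{main}.

\section{Outline of proof}

Suppose for simplicity that $X=S^1\times Y$ and that $\Si$ meets $Y$ in a knot
$K$. Since $\al^2>0$, this knot has infinite order in $H_1(Y)$. Unwinding $\Si$
through $N$ periods gives a cobordism from $K$ to itself in $Y\times[0,N]$.
Attach a $2$-handle along $K$ at each end. The result is a $4$-manifold $Z_N$
containing a closed surface of self-intersection $N\al^2$ and Euler
characteristic $N\chi(\Si)+2$.

The first handle kills the rational class of $K$, and only the second creates a
new class in $H_2$. So $b^+(Z_N)=1$, however large $b^+(X)$ may be. In such a
manifold an adjunction inequality holds for every \spc\ structure which is
torsion on the boundary and for which $c_1^2-\si$ exceeds a constant determined
by the boundary. The boundary of $Z_N$ does not depend on $N$, and we can exceed
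the constant by making a fixed change to the \spc\ structure on one of the
handles. The resulting error disappears when we divide by $N$.

Genus bounds in manifolds with $b^+=1$ that involve a correction term from the
boundary were obtained in instanton theory by Fr\o yshov \cite{Fr1}. The
version needed here adapts the proof of the Thom conjecture by Ozsv\'ath and
Szab\'o \cite{OS}. Correction terms have been applied to cross-sections of
infinite cyclic covers in \cite{Fr2,LR}, and finite covers have been used to
prove genus bounds in \cite{FV,Na}.

\section{Manifolds with $b^+=1$}\label{bplus}

\subsection{Correction terms}

Let $Y$ be any closed, connected $3$-manifold and $\ft$ a torsion \spc\
structure on it. Behrens and Golla \cite{BG} define a rational number
$\underline d(Y,\ft)$ using Heegaard Floer homology with fully twisted
coefficients. We take the ground field to be $\Z/2$ and set
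\[\delta(Y,\ft)=4\underline d(Y,\ft)+2b_1(Y).\]
We use the following results from \cite[Sections~3 and~4]{BG}.
\begin{description}
\item[(a)] If $V$ is a compact, connected, negative semidefinite $4$-manifold
with connected boundary $Y$, and $\fs$ is a \spc\ structure on $V$ which is
torsion on $Y$, then
\[c_1(\fs)^2+b^-(V)\le\delta(Y,\fs|_Y).\]
\item[(b)] $\delta$ is additive under connected sums.
\item[(c)] If $HF^\infty(Y,\ft)$ is standard then $\underline d(Y,\ft)$ is at
most the bottom-most correction term $d_b(Y,\ft)$ of \cite{OS}.
\end{description}
As usual, the square of a class which is torsion on the boundary is defined by
lifting it to $H^2(V,\partial V;\Q)$.

We also need one computation. Let $B$ be the boundary of the disk bundle of
Euler number $-n<0$ over a surface of genus $g$, where $n\ge2g$. Let $\ft$ be
the restriction to $B$ of the \spc\ structure whose Chern class takes the value
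$2g-n$ on the zero-section. By \cite[Lemma~9.17]{OS}, $HF^+(B,\ft)$ is
isomorphic, as a relatively graded module, to that of $2g(S^1\times S^2)$, and
\[d_b(B,\ft)=\frac14-\frac{g^2}n-\frac n4.\]
Since $b_1(B)=2g$, property (c) gives
\begin{equation}\label{circle}
\delta(B,\ft)\le1-\frac{(n-2g)^2}n.
\end{equation}

\subsection{An adjunction inequality}

\begin{prop}\label{adj}
Let $Z$ be a compact, connected $4$-manifold with $b^+(Z)=1$ and boundary
components $Y_1,\dots,Y_r$. Let $\fs$ be a \spc\ structure on $Z$ which is
torsion on $\partial Z$, and set $c=c_1(\fs)$. Suppose $Z$ contains a connected
surface $\Si$ of genus $g$ and self-intersection $n>0$ with
$|c\cdot\Si|\le n-2g$. Then
\[c^2-\si(Z)\le\sum_i\delta(Y_i,\fs|_{Y_i}).\]
\end{prop}

\begin{proof}
We have $c\cdot\Si\equiv n\bmod2$. After adding trivial handles to $\Si$ and
perhaps reversing its orientation, we may therefore assume
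$c\cdot\Si=2g-n\le0$.

Let $U$ be a closed tubular neighbourhood of $\Si$, so that $-\partial U=B$. We
claim that $\fs|_B=\ft$. Gluing $U$ to the disk bundle of Euler number $-n$
gives an $S^2$-bundle over $\Si$. It has a \spc\ structure whose Chern class
vanishes on the fibre and takes the value $2g-n$ on both zero-sections. On each
disk bundle a \spc\ structure is determined by this value, which proves the
claim.

Let $V$ be the result of removing from $Z$ the interior of $U$ and open
neighbourhoods of $r$ disjoint arcs joining $\partial U$ to the $Y_i$. Then
\[\partial V=Y_1\#\cdots\#Y_r\#B.\]
The map $H_2(V;\Q)\to H_2(Z;\Q)$ preserves intersection numbers, and its image
is the orthogonal complement of $[\Si]$. Hence $V$ is negative semidefinite, and
\[b^-(V)=b^-(Z)=1-\si(Z),\qquad(c|_V)^2=c^2-\frac{(n-2g)^2}n.\]
By (a), (b) and \eqref{circle},
\[c^2-\frac{(n-2g)^2}n+1-\si(Z)\le
\sum_i\delta(Y_i,\fs|_{Y_i})+1-\frac{(n-2g)^2}n.\qedhere\]
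\end{proof}

\section{The sequence of $4$-manifolds}

In this section and the next we work under the hypotheses of
Theorem~\ref{gen}. Make $\Si$ transverse to $Y$ and let $L=\Si\cap Y$, an
oriented link. Let $W$ be the cobordism from $Y$ to $Y$ obtained by cutting $X$
open, and let $W_N\subset\tX$ be the union of $N$ consecutive copies of $W$.

\begin{lemma}\label{ess}
The class of a lift of $L$ is non-zero in $H_1(\tX;\Q)$.
\end{lemma}

\begin{proof}
Let $\tau$ generate the deck group. In the exact Wang sequence
\[H_2(\tX;\Q)\to H_2(X;\Q)\to H_1(\tX;\Q)\]
the second map takes $\al$ to $\pm[L]$. If this is zero, then $\al$ is the
projection of some $z\in H_2(\tX;\Q)$, and $\al^2=\sum_iz\cdot\tau^iz$, where
only finitely many terms are non-zero. Therefore
\[(z+\tau z+\dots+\tau^{k-1}z)^2=k\al^2+O(1).\]
This is positive for large $k$, contradicting the semidefiniteness of $\phi$.
\end{proof}

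In particular $[L]\neq0$ in $H_1(Y;\Q)$. Choose a connected, oriented cobordism
in $Y\times[0,1]$ from $L$ to a knot $K\subset Y\times1$, and attach a
$2$-handle along $K$ with any framing. This gives a cobordism $C$ from $Y$ to a
connected $3$-manifold $Y'$. Adding the core of the handle to the cobordism
from $L$ to $K$ gives a compact, connected surface $P\subset C$ with boundary
$L$. These choices are made once and for all.

Let $(\overline C,\overline P)$ be the reverse cobordism, from $Y'$ to $Y$, and
let $\widetilde\Si$ be the preimage of $\Si$ in $\tX$. Define
\[Z_N=\overline C\cup_YW_N\cup_YC,\qquad
\Si_N=\overline P\cup(\widetilde\Si\cap W_N)\cup P.\]
Then $\partial Z_N=Y'\sqcup-Y'$ for every $N$, and $\Si_N$ is a closed, oriented
surface with
\begin{equation}\label{euler}
\chi(\Si_N)=N\chi(\Si)+2\chi(P).
\end{equation}

\begin{lemma}\label{topology}
The surface $\Si_N$ is connected, and $H_2(Z_N;\Q)$ is spanned by $[\Si_N]$ and
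the image of $H_2(W_N;\Q)$. In particular, $b^+(Z_N)\le1$.
\end{lemma}

\begin{proof}
Since $\phi$ is non-zero on each component of $\Si$, every component of
$\widetilde\Si$ is invariant under a non-trivial deck transformation, and so
runs out to both ends of the chain of copies of $W$. Hence every component of
$\widetilde\Si\cap W_N$ meets $\partial W_N$, and at least one meets both
components of $\partial W_N$. As $P$ is connected, so is $\Si_N$.

The group $H_2(Z_N,W_N;\Q)$ is $2$-dimensional, generated by $P$ and
$\overline P$. Its boundary map to $H_1(W_N;\Q)$ is non-zero by
Lemma~\ref{ess}. The kernel of that map is therefore spanned by the image of
$[\Si_N]$, which gives the second statement. The last follows because
$W_N\subset\tX$ is negative semidefinite.
\end{proof}

\section{Spin$^c$ structures and conclusion of proof}\label{end}

Let $\fs$ be the given \spc\ structure on $X$. Since $H^3(C,Y;\Z)=0$, its
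restriction to $Y$ extends over $C$.

\begin{lemma}\label{torsion}
Every extension of $\fs|_Y$ over $C$ is torsion on $Y'$.
\end{lemma}

\begin{proof}
Let $c'$ be the Chern class of the extension and $u\in H^2(C;\Q)$ the class
dual to $P$, with the sign for which $u|_Y=\al|_Y$. By hypothesis $c'-tu$
vanishes on $Y$. Because $[K]\neq0$ in $H_1(Y;\Q)$, the map
$H^1(Y;\Q)\to H^2(C,Y;\Q)=\Q$ is onto, so $H^2(C;\Q)\to H^2(Y;\Q)$ is
injective. Thus $c'=tu$ rationally. Finally $u|_{Y'}=0$, since $P$ is disjoint
from $Y'$.
\end{proof}

Fix one extension. Using it on both $C$ and $\overline C$, and the pull-back of
$\fs$ on $W_N$, we obtain a \spc\ structure $\fs_N$ on $Z_N$. Let $c_N$ be its
Chern class.

\begin{lemma}\label{numbers}
We have
\[\Si_N\cdot\Si_N=N\al^2,\quad c_N\cdot\Si_N=Nc\cdot\al,\quad
c_N^2=Nc^2,\quad\si(Z_N)=N\si(X).\]
\end{lemma}

\begin{proof}
Let $X_N$ be the $N$-fold cyclic cover of $X$, and $X_N'$ the closed manifold
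obtained by gluing the two boundary components of $Z_N$ together. Attach
$C\times[-1,1]$ to $X_N\times[0,1]$ along a collar $Y\times[-1,1]$ of one lift
of $Y$ in $X_N\times1$. This is a \spc\ cobordism from $X_N$ to $X'_N$. It
contains a cobordism from the preimage of $\Si$ to $\Si_N$, made from a product
and $P\times[-1,1]$. The four identities therefore hold if the left hand sides
are computed in $X_N'$.

Cutting along $Y'$ does not affect the first two numbers. It does not affect
$c_N^2$, since the Chern class is torsion on $Y'$. It does not affect the
signature, by Novikov additivity.
\end{proof}

Since $\al^2>0$, Lemmas~\ref{topology} and~\ref{numbers} show that
$b^+(Z_N)=1$.

Let $v\in H^2(Z_N;\Z)$ be dual to the cocore of the $2$-handle in $C$, with the
sign for which $v\cdot\Si_N=1$. Then $v$ vanishes on $W_N$. Choose a surface
$F\subset Y$ with $e=\al\cdot F\neq0$, and place it in $\partial W_N$. It has
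intersection number $0$ with all of $H_2(W_N)$ and $e$ with $\Si_N$. By
Lemma~\ref{topology}, $v$ is therefore rationally dual to $[F]/e$. Hence
\[v^2=0,\qquad c_N\cdot v=\frac{c\cdot F}e=t.\]
For $j\in\Z$ let $\fs_{N,j}$ be the twist of $\fs_N$ by $jv$, with Chern class
$c_{N,j}=c_N+2jv$. It is torsion on $\partial Z_N$ by Lemma~\ref{torsion}, and
\begin{align}
c_{N,j}^2-\si(Z_N)&=N(c^2-\si(X))+4jt\ \ge\ 4jt,\label{index}\\
c_{N,j}\cdot\Si_N&=Nc\cdot\al+2j.\label{pairing}
\end{align}

\begin{proof}[Proof of Theorem~\ref{gen}]
There are only finitely many torsion \spc\ structures on $Y'$. Set
\[\Delta=\max_\ft\delta(Y',\ft)+\max_\ft\delta(-Y',\ft).\]
As $t\neq0$ we can fix an integer $j$, independent of $N$, with $4jt>\Delta$.
By \eqref{index} the conclusion of Proposition~\ref{adj} fails for
$(Z_N,\fs_{N,j})$. All its hypotheses have been verified except the last one,
so
\[|c_{N,j}\cdot\Si_N|>\Si_N\cdot\Si_N+\chi(\Si_N)-2.\]
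By \eqref{euler}, \eqref{pairing} and Lemma~\ref{numbers} this implies
\[N|c\cdot\al|+2|j|>N\al^2+N\chi(\Si)+2\chi(P)-2.\]
Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{Construction of surfaces}

It remains to establish the upper bounds stated in the introduction.

Let $X$ be as in Theorem~\ref{main}, with hypersurfaces $Y_i\subset X_i$ as in
Section~\ref{general}. Forming the connected sum at points of the $Y_i$, we get
a non-separating hypersurface $Y=Y_1\#\cdots\#Y_r$ in $X$.

The spherical classes of a space form the kernel of $H_2\to H_2(\pi_1)$, so
those of a connected sum are the sums of those of the summands. Since
$\pi_2(Y_i)\to\pi_2(X_i)$ is onto, all spherical classes of $X$ come from
spherical classes of $Y$. By the prime decomposition and the sphere theorem,
the latter are spanned by disjoint spheres $S_1,\dots,S_k\subset Y$ with
connected complement.

Replacing $S_i$ by its connected sum with a parallel copy of $\pm S_j$, where
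$j\ne i$, gives another such system. By the Euclidean algorithm we can
therefore arrange that
\[\al\cdot S_1=d,\qquad\al\cdot S_i=0\quad\text{for $i>1$.}\]
Take a link in $Y$ dual to $\al|_Y$. Cancel its points of opposite sign on each
$S_i$ by band moves along $S_i$, and then join its components by bands in the
complement of the spheres. This gives a knot $K$ dual to $\al|_Y$ which meets
$S_1$ in exactly $d$ points and misses the other $S_i$.

\begin{lemma}\label{build}
Let $\Si_0\subset X$ be a connected surface of genus $g_0$ which meets a collar
$Y\times[-1,1]$ in $K\times[-1,1]$, and let $s=\sum_im_i[S_i]$. Then
$[\Si_0]+s$ is represented by a connected surface of genus $g_0+(d-1)|m_1|$ if
$d>0$, and of genus $g_0$ if $d=0$.
\end{lemma}

\begin{proof}
Place $|m_i|$ suitably oriented copies of $S_i$ at distinct levels of the
collar. If $d>0$, each copy of $S_1$ meets $\Si_0$ in $d$ points, and resolving
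these raises the genus by $d-1$. All the remaining spheres are disjoint from
the surface and can be joined to it by tubes without changing the genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Any representative of $\al$ transverse to $Y$ meets $Y$ in a link homologous to
$K$. Insert near $Y$ a cobordism from that link to $K$, followed by its
reverse, and connect the components by tubes in $X\setminus Y$. This gives a
representative $\Si_0$ as in Lemma~\ref{build}, and we may assume $g_0\ge1$.
Since $(\al+s)^2=\al^2+2dm_1$, the lemma provides a surface with
\[\chi_-=2g_0-2+2(d-1)|m_1|\le
\left(1-\frac1d\right)|(\al+s)^2|+|\al^2|+2g_0-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Here $Y=M$, and the spherical classes of $S^1\times M$ are exactly the classes
$b\in H_2(M;\Z)$. Thus $d(\al)=d$ by Poincar\'e duality in $M$, and
$|\al^2|=2|a\cdot b|$.

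If $a=0$ then $\al$ is represented by disjoint copies of the $S_i$, which can
be tubed into one sphere. If $a\neq0$ then $\al$ is not spherical, so
$g(\al)\ge1$, and Theorem~\ref{main}(i) gives
$g(\al)\ge1+(1-1/d)|a\cdot b|$. For the opposite inequality apply
Lemma~\ref{build} to the torus $\Si_0=S^1\times K$ and $s=b$, noting that
$|a\cdot b|=d|m_1|$.
\end{proof}

\appendix

\section{Divisibility in finite covers}

A group $\pi$ is {\em good}, in the sense of Serre, if the map to its profinite
completion induces an isomorphism on cohomology with coefficients in any finite
module. Every class in $H^2(\pi;\Z/m)$ is then pulled back from a finite
quotient of $\pi$. Surface groups and fundamental groups of closed
$3$-manifolds are good. The latter result is due to Cavendish, building on work
of Wilton--Zalesskii, Agol and Wise; see \cite[Chapter~5]{AFW}. By the
extension property in \cite[I.2.6]{Se}, the fundamental group of a mapping
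torus of a closed $3$-manifold is good as well.

\begin{lemma}\label{cover}
Let $X$ be as in Theorem~\ref{main}, and let $m\ge1$ divide $d(\al)$. Then there
is a connected finite cover $p:X'\to X$ such that $p^*\al$ is divisible by $m$
in $H^2(X';\Z)$.
\end{lemma}

\begin{proof}
On each summand $X_i$ there is Hopf's exact sequence
\[0\to H^2(\pi_1X_i;\Z/m)\to H^2(X_i;\Z/m)\to
\operatorname{Hom}(\pi_2X_i,\Z/m).\]
By assumption the $X_i$-component of $\al$ modulo $m$ maps to zero on the
right. It therefore comes from $\pi_1X_i$, and hence from a finite quotient
$G_i$ of $\pi_1X_i$. So it vanishes on the corresponding $G_i$-cover $X_i'$.

Let $X'$ be the cover defined by the surjection $\pi_1X\to\prod_iG_i$. It is a
connected sum of copies of the $X_i'$ and of $S^1\times S^3$. The reduction of
$p^*\al$ modulo $m$ vanishes on each of these summands, hence on $X'$.
\end{proof}

\end{document}
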